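\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\Bh}{B^{\rm hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bifurcation values of polynomial functions and Milnor sets:
a converse to the theorem of N\'emethi--Zaharia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\'emethi and Zaharia proved that a polynomial is a locally trivial
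fibration at every regular value near which its fibers are uniformly
transversal to large spheres. We prove a converse, with no assumption on
the singularities at infinity. If $n\neq 3$, every polynomial on $\CC^n$
admits a closed algebraic embedding of some
$\CC^n\times\CC^l\times(\CC^*)^k$ for which this test gives exactly its
bifurcation set. The result holds for regular functions on smooth affine
varieties, and in that generality the torus cannot be omitted.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $f\colon U\to\CC$ be a non-constant regular function on a smooth
connected affine variety, for example a polynomial on $U=\CC^n$. Its
\emph{bifurcation set} $B_f$ is the finite set of values near which $f$
fails to be a $C^\infty$ locally trivial fibration. Besides the critical
values, it contains values which come from the behavior of $f$ at
infinity. A central problem is to find a regularity condition at infinity
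which fails exactly at these values. For polynomials this was achieved in
two variables \cite{H-L}, and for isolated singularities at infinity
\cite{P}, \cite{S-T}. See \cite{Tibar} for an account.

The basic sufficient condition is a global form of Milnor's transversality
to spheres. Fix a closed embedding $U\subset\CC^n$. The \emph{Milnor set}
of $f$ is the set of points at which $(f,|x|^2)\colon U\to\CC\times\RR$ is
not a submersion. Let $S_f\subset\CC$ be the set of limits of $f$ along
sequences in the Milnor set which tend to infinity, and set
\begin{equation}
N_f=f(\Sing f)\cup S_f .
\end{equation}
Following \cite{N-S}, we call $f$ \emph{M-tame} if $S_f=\emptyset$ for
some closed embedding.

\begin{theorem}[N\'emethi--Zaharia \cite{N-Z}]\label{NZ}
We have $B_f\subset N_f$.
\end{theorem}

The familiar upper bounds for $B_f$ can be deduced from this theorem. This
is the case for Malgrange's condition, and for the bound of \cite{N-Z} by
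the bad faces of the Newton polyhedron of a non-degenerate polynomial.
Inverse inclusions are harder. For the latter bound, Zaharia
\cite{Zaharia} and Takeuchi \cite{Takeuchi} obtained them in many cases
with isolated singularities at infinity, by showing that the Euler
characteristic of the fibers jumps. The set $N_f$ is defined by means of an
embedding, while $B_f$ is intrinsic. So it is natural to ask whether the
superfluous points of $N_f$ can always be removed by a better embedding.
We show that they can, once some inert variables have been added.

\begin{definition}
For $G=\CC^l\times(\CC^*)^k$ we denote by $f_G\colon U\times G\to\CC$ the
composite of $f$ with the projection to $U$.
\end{definition}

\begin{theorem}\label{MT-1}
For any $f\colon U\to\CC$ there exist $G=\CC^l\times(\CC^*)^k$ and a closed
algebraic embedding of $U\times G$ in an affine space such that
\begin{equation}
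N_{f_G}=B_{f_G}\subset B_f .
\end{equation}
If $\dim U\neq 3$, then $N_{f_G}=B_f$.
\end{theorem}

Thus $C^\infty$ triviality, which a priori carries no control at infinity,
is always witnessed by transversality to Euclidean spheres. One embedding
serves for all values at once. The theorem is false without the torus.

\begin{theorem}\label{MT-2}
There exists $f\colon U\to\CC$ with $B_f=\emptyset$ such that
$0\in S_{f_G}$ for every $G=\CC^l$ $(l\geq0)$ and every closed algebraic
embedding of $U\times G$.
\end{theorem}

If $f$ is a polynomial, we can also stay within the class of polynomials
and use the standard norm of the affine space.

\begin{definition}
A \emph{stabilization} of a polynomial $f$ is a polynomial $F$ on some
$\CC^N$ which, after a polynomial automorphism of $\CC^N$, takes the form
\begin{equation}\label{STAB}
f(x)+\sum_j y_jz_j+\sum_i w_i(u_iv_i-1).
\end{equation}
Some coordinates of $\CC^N$ may be absent from \eqref{STAB}.
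\end{definition}

Let $\Bh_f\subset B_f$ be the union of $f(\Sing f)$ and the set of points
near which the cohomology sheaves of $Rf_!\ZZ_U$ are not all locally
constant.

\begin{theorem}\label{MT-3}
Every non-constant polynomial $f\colon\CC^n\to\CC$ has a stabilization
$F\colon\CC^N\to\CC$ such that, for the standard norm of $\CC^N$,
\begin{equation}
N_F=B_F=\Bh_f .
\end{equation}
\end{theorem}

Recall that $f$ is \emph{cohomologically tame} if for some proper extension
$\bar f\colon X\to\CC$, with $j\colon U\hookrightarrow X$ and $X$
quasi-projective, the supports of the vanishing cycles
$\varphi_{\bar f-c}(j_!\QQ_U)$ $(c\in\CC)$ do not meet $X\setminus U$.
N\'emethi and Sabbah \cite{N-S} raised the question whether one of the two
kinds of tameness implies the other. We obtain a stable implication.

\begin{corollary}\label{MC}
A cohomologically tame polynomial $f$ has a stabilization $F$ with
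$N_F=f(\Sing f)$. If $f$ has no critical point, then $F$ is M-tame.
\end{corollary}

Let us describe the proof of Theorem \ref{MT-1}. When $t$ tends to a value
$c\in N_f\setminus B_f$, some critical points of the distance function on
$f^{-1}(t)$ escape to infinity. We first cancel them by a smooth function,
after multiplying by a circle. This is an explicit parametrized form of the
product formula for Whitehead torsion \cite{K-Sz}, \cite{Hatcher}. The main
difficulty is to make the cancellation algebraic. The critical points
escape at different speeds, and the new function must be a sum of squared
moduli of polynomials. We construct such a function which is nearly
constant along the fibers on the whole region where they escape. On this
region we are free to perturb it by the coordinates of a real oriented
blow-up at infinity. These coordinates involve square roots, which we
produce by minimizing over the other factors $\CC^*$. Denominators are
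removed by minimizing over $\CC^l$.

The construction uses the set $B_f$, so it is not an algorithm for
computing it. We do not treat the equality $B_{f_G}=B_f$ for $\dim U=3$, and
we do not know whether the torus is needed when $U=\CC^n$.

\section{Preliminaries on Milnor sets and Hermitian quotients}\label{sec:2}

In this section we enlarge the class of functions which may replace
$|x|^2$. We say that a point is \emph{fiberwise critical} for a real
function if it is critical for the restriction of this function to the
fiber of $f$ through it.

\begin{definition}
A \emph{control function} for $f$ is a smooth function $\rho\colon U\to\RR$,
bounded below, such that $(f,\rho)$ is proper. We define the Milnor set of
$(f,\rho)$ and the closed set $N(f,\rho)\subset\CC$ as in Section
\ref{sec:1}, with $\rho$ in place of $|x|^2$.
\end{definition}

Theorem \ref{NZ} is an application of Ehresmann's theorem to $(f,\rho)$, and
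its proof gives $B_f\subset N(f,\rho)$ for every control function. The
statement is local on $\CC$.

We shall use the {\L}ojasiewicz inequality in the following uniform form.

\begin{lemma}\label{LOJ}
Let $\phi(p,r)$ be a semialgebraic function which, for each value of the
parameter $p$, is defined for all large $r\in\RR$. There is a constant $C$,
independent of $p$, such that $|\phi(p,r)|\leq r^C$ for $r\geq r_0(p)$.
\end{lemma}

\begin{proof}
The germs $\phi(p,\cdot)$ at $+\infty$ satisfy non-zero polynomial equations
of bounded degree. This bounds their leading Puiseux exponents.
\end{proof}

\begin{definition}
A \emph{Hermitian quotient} on $U$ is a function $|\beta|^2/|\alpha|^2$,
where $\alpha$ and $\beta$ are tuples of regular functions and $\alpha$
vanishes nowhere.
\end{definition}

We may also let $\alpha,\beta$ be tuples of sections of one line bundle,
since we can multiply both by generating sections of its dual. Sums and
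products of Hermitian quotients are Hermitian quotients, and so are the
inverses of positive ones. For differences we need Quillen's theorem
\cite{Q}: if a real polynomial $Q(z,\bar z)$ of bidegree $(d,d)$ is positive
for $z\neq0$, then $|z|^{2e}Q$ is a sum of squared moduli of polynomials for
large $e$. The next lemma is a simple case of the results of Varolin
\cite{V}.

\begin{lemma}\label{SUB}
If $A,B$ are Hermitian quotients with $A>0$ and $A\geq2B$, then $A-B$ is a
Hermitian quotient.
\end{lemma}

\begin{proof}
Write $A=|\beta|^2/|\alpha|^2$ and $B=|\gamma|^2/|\alpha|^2$. The tuple
$z=(\beta,\gamma)$ maps $U$ to a projective space. Let $q_j$ be forms of one
degree $d$ which define the closure of the image. The form
$|\beta|^2-|\gamma|^2$ is at least $|z|^2/3$ over this closure. Hence
\[
Q=|z|^{2d-2}(|\beta|^2-|\gamma|^2)+C\sum_j|q_j|^2
\]
is positive for all $z\neq 0$ if $C$ is large. Apply Quillen's theorem to
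$Q$ and pull back to $U$.
\end{proof}

The following proposition is a metric version of Jouanolou's device
\cite{J}.

\begin{proposition}\label{EMB}
Let $\rho$ be a control function for $f$ which is a Hermitian quotient. Then
for some $G=\CC^l$ there is a closed embedding of $U\times G$ with
$N_{f_G}\subset N(f,\rho)$.
\end{proposition}

\begin{proof}
Fix $U\subset\CC^n$, and write $d_f$ for the differential along the fibers.
If a closed disc $\Delta$ does not meet $N(f,\rho)$, then $|x|/|d_f\rho|$ is
bounded on the compact set $\{f\in\Delta,\ \rho=r\}$ for large $r$. By Lemma
\ref{LOJ} it is at most $r^C$ there, with $C$ independent of $\Delta$. For
an integer $d\geq C+2$ we get $|d_f\rho^d|>2|x|$ outside a compact subset of
$f^{-1}(\Delta)$. Hence $\rho'=|x|^2+\rho^d$ satisfies
$N(f,\rho')\subset N(f,\rho)$.

Write $\rho^d=|\beta|^2/|\alpha|^2$ with column vectors $\alpha,\beta$ of
sizes $p,q$, and set
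\begin{equation}
U'=\{(x,\Xi)\in U\times\CC^{q\times p}\mid\Xi\,\alpha(x)=\beta(x)\}.
\end{equation}
This is a closed subvariety of $\CC^n\times\CC^{q\times p}$. It is a torsor
over $U$ under $q$ copies of the kernel of
${}^t\alpha\colon\OO_U^p\to\OO_U$. Appending a zero entry to $\alpha$ adds
$\OO_U$ to this kernel and makes it free. As $U$ is affine, we then have
$U'\simeq U\times\CC^l$ over $U$.

Write $\Xi=\beta\alpha^*/|\alpha|^2+\Xi'$. Then $\Xi'\alpha=0$, and the two
summands are orthogonal. So on $U'$ we have
\[
|x|^2+|\Xi|^2=\rho'(x)+|\Xi'|^2 .
\]
By scaling $\Xi'$ we see that a fiberwise critical point of this function
has $\Xi'=0$. It therefore lies over a fiberwise critical point of $\rho'$.
This gives $N_{f_G}\subset N(f,\rho')$.
\end{proof}

\section{Some compactifications and control functions}\label{sec:3}

In this section we construct the Hermitian quotient to which Proposition
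\ref{EMB} will be applied. We start from a function $f_1\colon U_1\to\CC$
with $U_1\subset\CC^n$. We set $U=U_1\times\CC^*$, embed it in $\CC^{n+2}$
by $(x,u,u^{-1})$, and let $f(x,u)=f_1(x)$. We put
\[
P_1=3+|x|^2,\qquad\psi=|u|^2+|u|^{-2}-2\geq0,\qquad P_0=P_1+\psi .
\]
Thus $P_0-1$ is the squared norm on $U$. The functions $P_0$ and $P_1$ have
the same fiberwise critical values. The first step is the smooth
cancellation.

\begin{lemma}\label{CIR}
Let $c\notin B_{f_1}$, and let $R_0$ exceed all critical values of $P_1$ on
$f_1^{-1}(c)$. There is a disc $\Delta$ centered at $c$ with the following
property. Let $\Gamma\subset\Delta$ be a smooth simple closed curve, and let
$R'>R_0+1$ exceed all fiberwise critical values of $P_1$ over $\Gamma$. Then
there is a diffeomorphism over $\Gamma$
\[
\{f\in\Gamma,\ R_0\leq P_0\leq R'\}\simeq\{f\in\Gamma,\ P_0=R_0\}\times[0,1]
\]
which is the identity on $\{P_0=R_0\}$.
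\end{lemma}

\begin{proof}
Extend $P_1|_{f_1^{-1}(c)}$ to a function $P_1^c$ on nearby fibers by a
trivialization of $f_1$. Set $h_0=P_1+\vartheta(P_1)(P_1^c-P_1)$, where the
cut-off function $\vartheta$ is $0$ on $(-\infty,R_0+2]$ and $1$ on
$[R_0+3,\infty)$. Over a small closed disc $\Delta$ the function $h_0$ is
proper, it has no fiberwise critical value $\geq R_0$, and $h_0=P_1$
wherever one of the two is at most $R_0+1$. Over $\Gamma$ the function
$h_1=P_1$ has no fiberwise critical value $\geq R'$.

Choose $R'+1=r_0<r_1<\cdots\to\infty$ such that, over $\Gamma$,
$\min(h_0,h_1)\leq r_i$ implies $\max(h_0,h_1)\leq r_{i+1}$. Compose $h_0$
and $h_1$ with an increasing diffeomorphism of $\RR$ which is the identity
on $(-\infty,r_0]$ and sends $r_i$ to $r_0+i$. We may thus assume in
addition that $h_1-h_0$ is bounded over $\Gamma$.

Let $\theta=\arg u$. For $\sigma\in[-2,2]$ set
$a_\sigma(\theta)=9+4\sigma\sin\theta-\frac12\sin2\theta>0$. Then
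\begin{equation}\label{TRIG}
\partial_\theta a_\sigma=1+2\cos^2\theta+4(\sigma-\cos\theta)\cos\theta
\geq\tfrac12\qquad\text{if }|\sigma-\cos\theta|\leq\tfrac18 .
\end{equation}
Let $\chi\colon\RR\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,-\frac18]$ and to $1$ on $[\frac18,\infty)$. For a large constant
$A$ define a function on $f^{-1}(\Gamma)$ by
\begin{equation}
\Theta_\sigma=h_0+\chi(\sigma-\cos\theta)(h_1-h_0)+\psi-R'-Aa_\sigma(\theta).
\end{equation}
We claim that $0$ is not a fiberwise critical value of $\Theta_\sigma$.
Where $|\sigma-\cos\theta|\leq\frac18$ we have
$\partial_\theta\Theta_\sigma<0$, by \eqref{TRIG} and the boundedness of
$h_1-h_0$. Elsewhere, a fiberwise critical point with $\Theta_\sigma=0$
would have $\psi=0$. It would give a fiberwise critical value $\geq R'$ of
$h_0$ or $h_1$, and there is none.

Now consider the following three families of compact domains, one after the
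other:
\begin{itemize}
\item $\{h_0+\psi\leq b(\theta)\}$, where $b$ moves linearly from $R_0+1$ to
$R'+Aa_{-2}$;
\item $\{\Theta_\sigma\leq0\}$, where $\sigma$ moves from $-2$ to $2$;
\item $\{h_1+\psi\leq b(\theta)\}$, where $b$ moves linearly from $R'+Aa_2$
to $R'$.
\end{itemize}
They join $\{P_0\leq R_0+1\}$ to $\{P_0\leq R'\}$. All their boundaries are
fiberwise regular levels, and all the domains contain $\{P_0\leq R_0\}$ in
their interior. By Ehresmann's theorem their intersections with
$\{P_0\geq R_0\}$ are diffeomorphic over $\Gamma$, relative to
$\{P_0=R_0\}$. The first of these intersections is a product.
\end{proof}

Next we compactify. Choose a smooth quasi-projective variety $Y\supset U$
such that $f$ extends to a proper map $Y\to\CC$, the embedding of $U$
extends to a morphism $Y\to\PP^{n+2}$, and $Y\setminus U$ is a simple normal
crossing divisor. Let $C_0\subset\CC$ be the finite set of critical values
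of $f$ on $Y$ and on the strata of this divisor. We fix $C_0$ from now on,
and set
\begin{equation}
C_1=C_0\setminus B_{f_1},\qquad\tau=\prod_{c\in C_1}(f-c).
\end{equation}
The fibers of $f$ over $C_1$ are smooth in $U$. So after blow-ups over $C_1$
and outside $U$, the divisor $E=(Y\setminus U)\cup\{\tau=0\}$ has simple
normal crossings.

\begin{definition}
A point of $Y\setminus U$ is \emph{good} if near it there is a holomorphic
vector field $v$, tangent to the components of $E$, such that the real field
$\xi=v+\bar v$ satisfies $\xi f=0$ and $\xi\log P_0\geq1$.
\end{definition}

Near a point of $Y\setminus U$ let $s_1,\dots,s_r$ be local equations of the
components of $E$ through it. Then $P_0$ is a positive smooth function times
$\prod|s_i|^{-2n_i}$, where $n_i\geq0$, and $n_i>0$ exactly for the
components of $Y\setminus U$.

Over $\CC\setminus C_0$ we can take $f,s_1,\dots,s_r$ as part of a
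coordinate system. The field $v=-\sum s_i\partial_{s_i}$ then shows that all
points there are good. In particular $N(f,P_0)\subset C_0$. If $C_1$ is
empty there is nothing to remove, so we assume that it is not.

Over $C_1$ we may choose coordinates with $\tau=\prod s_i^{m_i}$. If the
vectors $(m_i)$ and $(n_i)$ are not proportional, the point is good: take
$v=\sum b_is_i\partial_{s_i}$ with real $b_i$ such that $\sum b_im_i=0$ and
$\sum b_in_i=-1$. If they are proportional, then $m_i>0$ and $n_i>0$ for all
$i$. We call a component of $E$ \emph{vertical} if $m_i,n_i>0$ along it.
Choose integers $M\geq1$ and $b>2$ such that $2m_i<Mn_i<bm_i$ for all
vertical components, and set
\begin{equation}
P=P_0^M,\qquad\lambda_-=|\tau|^4P,\qquad\lambda_+=|\tau|^{2b}P .
\end{equation}
At any point over $C_1$ which is not good, $\lambda_-\to\infty$ and
$\lambda_+\to0$.

By blowing up intersections of components of $E$ over $C_1$, we can separate
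the positive and the negative part of each of the two divisors with
multiplicities $2m_i-Mn_i$ and $bm_i-Mn_i$ (see \cite{Goward}). Fields
tangent to the components of $E$ lift to such blow-ups, so the points above a
good point are good. We keep the notation $Y,E$ for the new model. Now
$\lambda_\pm$ are continuous maps $Y\to[0,\infty]$. They are smooth where
finite, and their inverses are smooth where finite. Define
\begin{equation}\label{PSI}
\rho_1=\frac{P}{1+|\tau|^2P}+|\tau|^{2b}P,\qquad
\Psi=\lambda_+-\frac1{\lambda_-+|\tau|^2}.
\end{equation}
The function $\rho_1$ is a Hermitian quotient and a control function for
$f$, and $\rho_1=|\tau|^{-2}+\Psi$ where $\tau\neq0$. Since
$\lambda_+=|\tau|^{2b-4}\lambda_-$, the function $\Psi$ is a continuous map
$Y\to[-\infty,\infty]$, smooth where finite. It has the following
properties.
\begin{enumerate}
\item[(a)] $\Psi$ is infinite on the components of $E$ which are not
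vertical.
\item[(b)] Every point of $Y\setminus U$ with $\tau=0$ and $\Psi\neq0$ is
good.
\item[(c)] On $U\cap\{|\Psi|\geq1\}$ we have
$P\,\partial\rho_1/\partial P=P(1+|\tau|^2P)^{-2}+\lambda_+\geq\frac14$.
\end{enumerate}
For (c), note that $\Psi\geq1$ gives $\lambda_+\geq1$. On the other hand,
$\Psi\leq-1$ gives $\lambda_-\leq1$, and so
$(1+|\tau|^2P)^2\leq2+2\lambda_-P\leq4P$.

Let $E_1,\dots,E_k$ be the vertical components, and let $\widehat Y\to Y$ be
the real oriented blow-up along them. This is the manifold with corners
obtained by passing to polar coordinates $s_i=r_ie^{\sqrt{-1}\theta_i}$. We
embed it in a Euclidean space as follows. Take a smooth projective
completion $\overline Y$ of $Y$, with homogeneous coordinates $z$. Let $s_i$
now be the canonical section of $\OO_{\overline Y}(E_i)$. Choose a line
bundle $L_i$ on $\overline Y$, with tuples $\alpha^i$ and $\beta^i$ of
sections which generate $L_i$ and $L_i(E_i)$ respectively. The matrix
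\begin{equation}
Z_i=\bigl(s_i\,\alpha^i_j\,\overline{\beta^i_l}\,/\,|\beta^i|^2\bigr)_{j,l}
\end{equation}
is smooth on $\overline Y$. Locally it is $s_i$ times a nowhere vanishing
smooth matrix. Hence the bounded functions
\begin{equation}\label{COORD}
z_j\bar z_l/|z|^2,\qquad Z_i/|Z_i|,\qquad|Z_i|
\end{equation}
embed $\widehat Y$ smoothly. Real polynomials in their real and imaginary
parts are therefore $C^1$-dense among smooth functions on compact subsets of
$\widehat Y$.

Finally, for an integer $d\geq1$ consider the Hermitian quotient
\begin{equation}\label{LAM}
\Lambda_d=1+\frac{P^{2d}}{1+|\tau|^{2d}P^{2d}}
=1+|\tau|^{-2d}-\frac{|\tau|^{4d}}{\lambda_-^{2d}+|\tau|^{6d}} .
\end{equation}

\begin{proposition}\label{KEY}
There is a real polynomial $g$ in the functions \eqref{COORD} such that, for
all $d\geq1$ and all $L\geq0$, the control function
$\rho=\rho_1+L\Lambda_d+g$ satisfies $N(f,\rho)\subset B_{f_1}$.
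\end{proposition}

\begin{proof}
Fix a Riemannian metric on $\widehat Y$. By (a), on the open set where $\Psi$
is finite the boundary of $\widehat Y$ is $\{\tau=0\}$. On this open set
$\omega=\arg\tau$ is a smooth map to the circle. Near the boundary we have
locally $\omega=\sum m_i\theta_i$ and $\log|\tau|=\sum m_i\log r_i$.

\emph{Step 1: a retraction.} Near the compact set
$\{\tau=0,\ |\Psi|\leq4\}\subset\widehat Y$ there is a smooth vector field
$\nu$ such that
\[
\nu r_i>0\ \text{ along }\{r_i=0\},\qquad\nu\omega=0,\qquad
\nu\Psi=0\ \text{ where }|\Psi|\geq1 .
\]
These conditions are convex, so it suffices to satisfy them locally. Near a
point with $\Psi=0$ take $\sum\partial_{r_i}$. Near a point with $\Psi\neq0$
use the field $\xi$ given by (b). It lifts smoothly to $\widehat Y$, it is
tangent to the faces, and $\xi\omega=0$. At our point
$\xi\Psi=(\lambda_++\lambda_-^{-1})\,\xi\log P>0$. So we can correct
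$\sum\partial_{r_i}$ by a multiple of $\xi$.

For small $\delta>0$ the field $\nu$ is defined near the compact set
\[
\Omega=\{|\tau|\leq\delta,\ |\Psi|\leq3\}\subset\widehat Y .
\]
Since $d\log|\tau|=\sum m_i\,dr_i/r_i$ with $m_i>0$, after decreasing
$\delta$ there is a constant $C$ such that
\begin{equation}\label{CONE}
0<\bigl|d\log|\tau|\bigr|\leq C\,\nu\log|\tau|
\qquad\text{on }\Omega\cap\{\tau\neq0\}.
\end{equation}
The flow of $\nu$ thus defines a smooth retraction $\pi$ of $\Omega$ onto
$W=\{|\tau|=\delta,\ |\Psi|\leq3\}$. It is a submersion, it preserves
$\omega$, and $\Psi\circ\pi=\Psi$ where $|\Psi|\geq1$.

\emph{Step 2: the cancellation.} Let $R_0$ exceed the critical values of
$P_0$ on the fibers over $C_1$. If $\delta$ is small, every fiberwise
critical point of $P_0$ with $|\tau|\leq\delta$ and $P_0\geq R_0$ satisfies
$|\Psi|<1$. Indeed, otherwise such points would accumulate at a point of
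$\{\tau=0,\ |\Psi|\geq1\}$. This point cannot be in $U$ by the choice of
$R_0$, and it cannot be in $Y\setminus U$ by (b).

The curve $|\tau|=\delta$ in $\CC$ consists of one small circle around each
point of $C_1$, parametrized by $\omega$. Over it, $\Psi$ is a function of
$P_0$ with positive derivative. So there the set $\{|\Psi|\leq2\}$ has the
form $\{R\leq P_0\leq R'\}$. For small $\delta$ we have $P_0>R_0+1$ on $W$,
and $P_0$ has no fiberwise critical value in $[R_0,R]\cup[R',\infty)$ over
this curve. By Lemma \ref{CIR}, $W\cap\{|\Psi|\leq2\}$ is fiberwise a
product cobordism. Hence there is a smooth function $h$ on $W$, equal to
$\Psi$ where $|\Psi|\geq2$, such that $(h,\omega)$ is a submersion.

The function $g_0=h\circ\pi-\Psi$ on $\Omega$ vanishes where $|\Psi|\geq2$.
Extend it by zero to the compact set
$\{|\tau|\leq\delta\}\subset\widehat Y$. Let $g$ be a polynomial in
\eqref{COORD} with $|d(g-g_0)|<\e$ on this set. The number $\e>0$ will be
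chosen independently of $d$ and $L$.

\emph{Step 3: the verification.} The critical values of $f$ and the points of
$C_0\setminus C_1$ lie in $B_{f_1}$. As $Y\to\CC$ is proper, it suffices to
show that $\rho$ has no fiberwise critical point near a given point $q$ of
$\widehat Y\setminus U$ which lies over $C_1$ or over $\CC\setminus C_0$.
Note that $\Lambda_d$ is a function of $P$ and $|\tau|$, increasing in $P$.
So $\xi\Lambda_d\geq0$ near good points.

If $q$ lies over $\CC\setminus C_0$, then
$\xi\rho_1\geq\lambda_+\to\infty$ at $q$, while $\xi g$ is bounded. Hence
$\xi\rho>0$ near $q$.

Suppose that $\tau(q)=0$ and $|\Psi(q)|\geq3$. The set of such points is
compact, so by (b) finitely many bounded fields $\xi$ serve for all of them.
Near $q$ we have $g_0=0$, and $\xi\rho_1\geq\frac14$ by (c). Hence
$\xi\rho>0$ near $q$, if $\e$ is small.

Suppose finally that $\tau(q)=0$ and $|\Psi(q)|<3$. The last term of
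\eqref{LAM} is smooth near $q$, and its differential vanishes at $q$. So near
$q$ we can write
\[
\rho=(\text{a function of }|\tau|)+h\circ\pi+\phi,\qquad|d\phi|<\e .
\]
At a fiberwise critical point of $\rho$ there are real numbers $A,B$ with
\[
d(h\circ\pi)+d\phi=A\,d\log|\tau|+B\,d\omega .
\]
Evaluating on $\nu$ gives $|A|\,\nu\log|\tau|\leq\e|\nu|$. By \eqref{CONE} we
obtain
\[
|d(h\circ\pi)-B\,d\omega|\leq\e\,(1+C|\nu|).
\]
But $(h\circ\pi,\omega)$ is a submersion on the compact set $\Omega$. So the
left hand side has a positive lower bound, independent of the point and of
$B$. For small $\e$ this is a contradiction.
\end{proof}

It remains to eliminate the square roots $|Z_i|$ from $g$.

\begin{proposition}\label{TOR}
For some torus $T=(\CC^*)^k$ there is a Hermitian quotient $\tilde\rho$ on
$U\times T$ which is a control function for $f_T$ and satisfies
$N(f_T,\tilde\rho)\subset B_{f_1}$.
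\end{proposition}

\begin{proof}
If $C_1=\emptyset$, take $k=0$ and $\tilde\rho=P_0$. Otherwise let $k$ be the
number of vertical components, and let $v_1,\dots,v_k$ be the coordinates of
$T$. The function $p_i=|Z_i|^2=|s_i\alpha^i|^2/|\beta^i|^2$ is a bounded
positive Hermitian quotient on $U$. Set
\begin{equation}
\kappa_i=\frac{2|v_i|^2\sqrt{p_i}}{|v_i|^4+p_i}\in(0,1].
\end{equation}
As a function of $|v_i|$, it has only one critical point, and there
$\kappa_i=1$. Both $\kappa_i^{-2}$ and $\kappa_i/|Z_i|$ are Hermitian
quotients. Define $\tilde g$ on $U\times T$ by substituting
$\kappa_iZ_i/|Z_i|$ and $\kappa_i|Z_i|$ for $Z_i/|Z_i|$ and $|Z_i|$ in $g$.
This is a polynomial in the $\kappa_i$ whose coefficients are bounded
functions on $U$.

Put $\mu=\min(P,1+|\tau|^{-2})\geq1$. Let $\mathcal R$ be the ring of
differences $A-B$ of Hermitian quotients on $U\times T$ such that
$A+B=O(\mu^d)$ for some $d$. By polarization, it contains the real and
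imaginary parts of $z_j\bar z_l/|z|^2$ and of the entries of $Z_i$. It
contains $p_i$. It also contains $\kappa_i/|Z_i|\leq p_i^{-1/2}$, because
$m_i,n_i\geq1$ along $E_i$ gives $p_i^{-1}=O(\mu)$. Hence
$\tilde g\in\mathcal R$. Since $\mu^d=O(\Lambda_d)$, we can write
$\tilde g=A-B$ with $B=O(\Lambda_d)$ for some $d$. Set
\begin{equation}
\tilde\rho=\rho_1+L\Lambda_d+\tilde g+L\sum_{i=1}^k\kappa_i^{-2}.
\end{equation}
For large $L$, Lemma \ref{SUB} shows that $L\Lambda_d-B$, and hence
$\tilde\rho$, is a Hermitian quotient. It is a control function, since
$\kappa_i\to0$ as $v_i\to0$ or $\infty$.

For large $L$ we also have $\partial\tilde\rho/\partial\kappa_i<0$ for all
$i$. So the fiberwise critical points of $\tilde\rho$ lie in
$\{\kappa_1=\dots=\kappa_k=1\}$. This is a bundle of compact tori over $U$,
on which $\tilde\rho=\rho+kL$. Therefore
$N(f_T,\tilde\rho)\subset N(f,\rho)$, and Proposition \ref{KEY} applies.
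\end{proof}

\section{Bifurcation sets of polynomial functions}\label{sec:4}

In this section we prove the results of Section \ref{sec:1}. Let
$f\colon U\to\CC$ be arbitrary again, with $U\subset\CC^n$, and write
$P=1+|x|^2$ and $X_t=f^{-1}(t)$. We saw in Section \ref{sec:3} that $N_f$ is
finite. Given a regular value $c$, let $R_0$ exceed the critical values of
$P$ on $X_c$. For $t$ near $c$ the compact manifolds
\[
K_t=X_t\cap\{P\leq R_0\}
\]
form a trivial family, and $K_c$ is a deformation retract of $X_c$. The
following lemma is the usual $h$-cobordism argument (cf.\ \cite{L-R},
\cite{Meigniez}). We include a proof for completeness.

\begin{lemma}\label{HCOB}
Assume that $\dim U\neq3$, and that $K_t\subset X_t$ is a homotopy
equivalence for $t$ near $c$. Then $c\notin B_f$.
\end{lemma}

\begin{proof}
Let $m=\dim U-1$. Fix $t$ near $c$ and a large $R'$, and set
$K'=X_t\cap\{P\leq R'\}$ and $W=K'\setminus{\rm Int}\,K_t$. We claim that
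\begin{equation}\label{COL}
X_t\setminus{\rm Int}\,K_t\simeq\partial K_t\times[0,\infty).
\end{equation}
If $m\leq1$, then $H_*(W,\partial K_t)=0$ shows that $W$ is empty or a union
of annuli joining $\partial K_t$ to $\partial K'$. Let $m\geq3$. As $P$ is
strictly plurisubharmonic, $K_t$, $K'$ and $W$ are obtained from
$\partial K_t$, $\partial K'$ and $\partial K'$ respectively by attaching
handles of index $\geq m$. So all the inclusions among these five spaces
induce bijections on $\pi_0$ and $\pi_1$. Excision in the universal covers
and duality show that $W$ is an $h$-cobordism. Its dimension is at least
$6$, so it becomes a product after removing $\partial K'$ \cite{Stallings}.
This proves \eqref{COL}.

Let $\Delta$ be a small disc centered at $c$, and let
$\Delta^*=\Delta\setminus\{c\}$. Choose a smooth function
$r\colon\Delta^*\to[R_0,\infty)$, tending to $\infty$ at $c$, such that
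$P|_{X_t}$ has no critical value in $[R_0,r(t)]$. Since
$N_f\cap\Delta^*=\emptyset$, the set $\{P\geq r\circ f\}$ is a fiber bundle
over $\Delta^*$, with fiber \eqref{COL}. The group of diffeomorphisms of
$\partial K_t\times[0,\infty)$ which fix the boundary is contractible, as
one sees by rescaling the second factor. So this bundle carries a smooth
function $\rho\geq r\circ f$, equal to $P$ near the boundary and without
fiberwise critical points, such that $(f,\rho)$ is proper. Extend $\rho$ by
$P$ to $f^{-1}(\Delta)$. This is a control function over $\Delta$ with
$c\notin N(f,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-1}]
By Propositions \ref{TOR} and \ref{EMB}, for any $f_1\colon U_1\to\CC$ there
are a group $G_1$ of the required form and a closed embedding of
$U_1\times G_1$ such that $N_{(f_1)_{G_1}}\subset B_{f_1}$.

Choose $G_0$ such that the finite set $B_{f_{G_0}}\subset B_f$ has the least
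possible cardinality. Apply the above to $f_1=f_{G_0}$, and let
$G=G_0\times G_1$. By Theorem \ref{NZ},
\[
B_{f_G}\subset N_{f_G}\subset B_{f_{G_0}}\subset B_f .
\]
By the choice of $G_0$, the first two inclusions are equalities.

Now let $\dim U\neq3$ and $c\notin B_{f_G}$. Then $c$ is a regular value of
$f$. For a small disc $\Delta\ni c$ and all $t\in\Delta$, the inclusion
$X_t\times G\subset f^{-1}(\Delta)\times G$ is a homotopy equivalence. Hence
so is $X_t\subset f^{-1}(\Delta)$. Since $K_t$ is isotopic to $K_c$ in
$f^{-1}(\Delta)$, the inclusion $K_t\subset X_t$ is a homotopy equivalence.
Lemma \ref{HCOB} gives $c\notin B_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-2}]
The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent, but not simple
homotopy equivalent \cite{Milnor}. We first realize a homotopy equivalence
between them algebraically. Let $\mu_7$ act on $SL_2=\{ad-bc=1\}$ with
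weights $(2,4,-2,-4)$, respectively $(1,1,-1,-1)$, on $(a,c,d,b)$. Both
actions are free. The quotients $Z$ and $V_1$ are smooth affine varieties.
Semialgebraically they are real vector bundles over $L(7,2)$ and $L(7,1)$
respectively.

The pairs $(a^7,c^7)$ and $(a^7+c^7,ac^3)$ consist of functions on $Z$ with
no common zero. So they are the first columns of matrices
$\gamma_1,\gamma_2\in SL_2(\OO(Z))$. As self-maps of $SL_2\simeq S^3$ these
have degrees $49$ and $28$. The map
\begin{equation}
\gamma_1\gamma_2^{-2}\cdot{}^t(a^4,c^2)\colon SL_2\to\CC^2\setminus\{0\}
\end{equation}
has degree $49-56+8=1$. It is equivariant for the first action on $SL_2$ and
the scalar action on $\CC^2$. Hence it induces a homotopy equivalence
$Z\to(\CC^2\setminus\{0\})/\mu_7$. This lifts to $V_1$, because $Z$ is affine
and $V_1$ is a torsor under a line bundle over the target. Combining the lift
with a closed embedding $Z\subset\CC^p$, we embed $Z$ in $V=V_1\times\CC^p$
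by a homotopy equivalence.

Let $f\colon U\to\CC$ be the deformation of $V$ to the normal bundle of $Z$.
Then $U$ is smooth and affine, and $f$ is a submersion. The fiber $X_0$ is
the normal bundle, and $X_t=V$ for $t\neq0$. The family is a product over
$\CC^*$. The projection $U\to V$ is a homotopy equivalence on each $X_t$ and
on $K_0$, hence also on $K_t$ for small $t$. By Lemma \ref{HCOB},
$B_f=\emptyset$.

Suppose that $0\notin S_{f_G}$ for some embedding of $U\times G$, where
$G=\CC^l$. By Ehresmann's theorem, for small $t\neq0$ the intersections of
$X_0\times G$ and $X_t\times G$ with all large balls are diffeomorphic. Two
proper non-negative smooth semialgebraic functions on a manifold have
diffeomorphic large sublevel sets, since by curve selection their gradients
are never opposite near infinity (cf.\ \cite{Durfee}). So our intersections
are disc bundles over $L(7,2)$ and $L(7,1)$. A diffeomorphism between them
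would give a simple homotopy equivalence of the lens spaces, which does not
exist.
\end{proof}

To return to polynomials we use the Cayley trick. Let $D\subset\CC^n$ be a
smooth closed subvariety whose ideal $I$ is generated by
$e=(e_1,\dots,e_r)$. Let $a$ be a polynomial which is not constant on $D$.
For $d\geq0$ let $\alpha=(\alpha_1,\dots,\alpha_p)$ consist of any number of
zeros and of the products of the $e_j$ with the monomials of degree $\leq d$,
scaled so that $|\alpha|^2=P^d|e|^2$. Define a polynomial on
$\CC^n\times\CC^p$ by
\begin{equation}\label{CAY}
F(x,m)=a(x)+m\cdot\alpha(x).
\end{equation}
Its critical values are those of $a|_D$. Over $\CC^n\setminus D$ it is
trivialized by the translations of $m$ along $\bar\alpha/|\alpha|^2$, and on
$D\times\CC^p$ it equals $a$. Therefore
\begin{equation}\label{HOM}
\Bh_F=\Bh_{a|_D}.
\end{equation}

\begin{proposition}\label{STD}
For large $d$ we have $N_F\subset N_{a|_D}$, with respect to the standard
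norms.
\end{proposition}

\begin{proof}
Choose polynomial vector fields $\eta_i'$ on $\CC^n$ which preserve $I$ and
span the tangent spaces of $D$. By the Nullstellensatz, some combination
$\zeta$ of them with polynomial coefficients satisfies
$\zeta a\equiv q(a)$ mod $I$, where the roots of $q\in\CC[t]$ are critical
values of $a|_D$. The conormal sequence of $D$ splits. So there is also a
field $\nu'$ with coefficients in $I$ such that $\nu'e_j\equiv e_j$ mod
$I^2$. Set
\[
\eta_i=(\zeta a)\eta_i'-(\eta_i'a)\zeta,\qquad
\nu=(\zeta a)\nu'-(\nu'a)\zeta .
\]
These fields annihilate $a$ and preserve $I$. The coefficients of $\nu$ lie
in $I$, and $\nu e_j\equiv q(a)e_j$ mod $I^2$. The $\eta_i$ span the tangent
spaces of the smooth fibers of $a|_D$. Put $A=P^d|e|^2$. There is an exponent
$C\geq1$, independent of $d$, such that outside $D$
\begin{equation}\label{EST}
\nu P=O(P^C|e|),\qquad\nu\log A=q(a)+O(P^C|e|),\qquad\eta_i\log A=O(P^C).
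\end{equation}
By Lemma \ref{LOJ} we may also assume that, for each closed disc $\Delta$
disjoint from $N_{a|_D}$,
\begin{equation}\label{LOW}
|e|+\sum_i|\eta_iP|\geq P^{-C}\qquad
\text{if $a(x)\in\Delta$ and $|x|$ is large.}
\end{equation}
Indeed, the left hand side has no zero there. Take $d\geq6C$.

Suppose that $c\in S_F\setminus N_{a|_D}$. By curve selection there is a real
Laurent arc $z(s)=(x(s),m(s))$ in the Milnor set of $F$ such that
$|z|\to\infty$ and $F\to c$ as $s\to0$. As $c$ is a regular value, along
this arc $\partial|z|^2=\lambda\,dF$ for some $\lambda(s)\in\CC$. This means
that
\begin{equation}\label{LAG}
\bar m=\lambda\alpha,\qquad\partial P=\lambda\,da+|\lambda|^2\partial A .
\end{equation}
If $A\equiv0$ on the arc, then $m=0$, and $x(s)$ is an unbounded arc in the
Milnor set of $a|_D$ with $a\to c$. This is impossible, so $A\neq0$ for
small $s\neq 0$.

We compare orders in $s$ in the identity
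$\frac{d}{ds}|z|^2=2\,{\rm Re}\bigl(\lambda\frac{dF}{ds}\bigr)$. Since
$dF/ds$ is bounded, we get $|z|^2/|\lambda|\to0$. By \eqref{LAG},
\[
|F-a|=|m|^2/|\lambda|\to0,\qquad A=|m|^2/|\lambda|^2\to0 .
\]
Thus $a\to c$ and $|e|=o(P^{-3C})$. Evaluating \eqref{LAG} on $\nu$ and
$\eta_i$ gives
\[
\nu P=|m|^2\,\nu\log A,\qquad\eta_iP=|m|^2\,\eta_i\log A .
\]
As $q(c)\neq0$, the first equation and \eqref{EST} give
$|m|^2=O(P^C|e|)\to0$. In particular $|x|\to\infty$. The second equation
then gives $\eta_iP=O(P^{2C}|e|)=o(P^{-C})$. This contradicts \eqref{LOW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-3}]
Let $f_1=f+y_1z_1+y_2z_2$ on $\CC^{n+4}$. By \eqref{HOM},
$\Bh_{f_1}=\Bh_f$. The smooth fibers of $f_1$ are simply connected. Indeed,
the dense Zariski open subset $\{y\neq0\}$ of such a fiber is an affine
bundle over $\CC^n\times(\CC^2\setminus\{0\})$.

Let $c\notin\Bh_{f_1}$, and let $K_t\subset X_t$ refer to $f_1$. The
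generization map $H_c^*(X_c;\ZZ)\to H_c^*(X_t;\ZZ)$ is an isomorphism. By
Poincar\'e duality it corresponds to $H_*(K_t;\ZZ)\to H_*(X_t;\ZZ)$. Both
$K_t$ and $X_t$ are simply connected, so $K_t\subset X_t$ is a homotopy
equivalence. By Lemma \ref{HCOB} we conclude that $B_{f_1}=\Bh_f$.

Embed $D=\CC^{n+4}\times G$ by the map $\iota$ given by Theorem \ref{MT-1}
for $f_1$. Let $a$ be a polynomial extending $(f_1)_G$, and define $F$ by
\eqref{CAY} with $d$ large. The cohomology $H_c^*(G;\ZZ)$ is free and
non-zero, so $\Bh_{a|_D}=\Bh_{f_1}$. By \eqref{HOM}, Theorem \ref{NZ} and
Proposition \ref{STD},
\[
\Bh_f=\Bh_F\subset B_F\subset N_F\subset N_{a|_D}\subset B_{f_1}=\Bh_f .
\]

It remains to arrange that $F$ is a stabilization. We are free to append zero
coordinates to $\iota$ and zero entries to $\alpha$. Let $\iota'$ be the
standard embedding of $D$, with the equations $u_iv_i=1$. The embeddings
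$(\iota,0)$, $(\iota,\iota')$ and $(0,\iota')$ differ by triangular
automorphisms. So in suitable polynomial coordinates $I$ is generated by a
tuple $\alpha'$ consisting of the $u_iv_i-1$ and of some further coordinates,
and $a\equiv f_1$ mod $I$. The tuples $(\alpha,0)$, $(\alpha,\alpha')$ and
$(0,\alpha')$ differ by elementary matrices with polynomial entries. Hence an
affine change of $m$, depending polynomially on $x$, turns $F$ into
$f_1+m\cdot(0,\alpha')$. This has the form \eqref{STAB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC}]
Let $j\colon U=\CC^n\hookrightarrow X$ and $\bar f$ be as in the definition
of cohomological tameness. That condition is equivalent to $\bar f$ being
non-characteristic for $j_!\QQ_U$ along $X\setminus U$ (see the introduction
of \cite{N-S}).

The open immersion $j$ is affine, so $j_!\Bbbk_U[n]$ is perverse for every
field $\Bbbk$. Its micro-support is thus the support of its characteristic
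cycle. This cycle depends only on the constructible function ${\bf 1}_U$ (see
\cite[Chapters IX and X]{K-S}). So the micro-support does not depend on
$\Bbbk$. It follows that $Rf_!\Bbbk_U$ has locally constant cohomology
outside $f(\Sing f)$ for every $\Bbbk$. At a regular value $c$, the complex
$\varphi_{t-c}(Rf_!\ZZ_U)$ has finitely generated cohomology and vanishes
modulo every prime, so it is zero. Hence $\Bh_f=f(\Sing f)$, and Theorem
\ref{MT-3} gives the result.
\end{proof}

\end{document}
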